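\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\Te}{\mathbb{T}_{\epsilon}}
\newcommand{\teps}{\mathcal{T}_{\epsilon}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tu}{\tilde{u}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Homogenization of a mineral precipitation model with free pore walls through pore occlusion and clogging}
\author{Claude}
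\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize a diffusion--precipitation model in a two-dimensional periodic porous medium, in which every point of the pore wall advances with a speed determined by the supersaturation at that point. No shape is imposed on the growing grains, the rate is not averaged, and there is no surface tension. The time interval is arbitrary, so grains may merge, pores may be sealed off, and the medium may clog. Using the Rothe method, we construct global generalized solutions and prove that they converge, along subsequences, strongly in the two-scale sense. The limit couples a degenerate diffusion equation for the open pore to an ordinary differential equation for each sealed pore. A sealed pore carries its own concentration and never closes. In particular, the formally upscaled level-set model is in general not the limit once a pore has been occluded. The main tool is an estimate of the concentration at the tips of the solid that needs no regularity of the free boundary.
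\end{abstract}

\section{Introduction}

This paper concerns a solute that diffuses through a periodically perforated domain and precipitates on the pore walls. The walls are free boundaries, and their normal velocity is a function of the concentration at the same point. The period is a small parameter $\eps$. Our aim is to identify the limit $\eps\to0$ on arbitrary time intervals, including all the changes of topology caused by the growth of the solid.

Such changes are the main concern in many applications, for example the cementation of rocks, scaling in filters, and the sealing of cracks. As grains grow, the necks between them close. Some pores are then cut off from the rest (\emph{occlusion}), and eventually no path crosses the medium (\emph{clogging}). One wants to know how the effective diffusion degenerates and how much porosity is left behind.

Gahn and Pop \cite{GahnPop} homogenized a version of this problem in which the grains are balls, the rate is averaged over each grain, and the growth stops before grains touch. In their conclusion they name the coupling with a level-set equation as the realistic problem, and point out that even global solutions of the microscopic model are in doubt there. We treat that problem for precipitation in two dimensions.

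Two difficulties have to be overcome. First, no transformation to a fixed domain is available, and we have no regularity of the walls. Energy estimates control the concentration only outside sets of small capacity, whereas one fast point of the wall can send a needle of solid through a pore. We exclude this by comparison with a solution of a pure Neumann problem. On any shrinking family of domains, the gradient of such a solution has half a derivative in time. A point reached by the solid now was well inside the fluid shortly before, so interior estimates at the earlier time control the concentration at the tip (Proposition \ref{prop:upper}).

Secondly, a neck that closes in the limit may remain open for $\eps>0$. A crack of relative width $\eps^2$ is invisible in the limit geometry, but it can still exchange an amount of solute of order one between two pores. We show that what remains of a neck conducts much less than this (Proposition \ref{prop:sealed}), and that a pore traps exactly the concentration present when it is sealed (Lemma \ref{lem:time} and Proposition \ref{prop:strong}).

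The result is a two-scale model in which each pore is a component of a superlevel set of the distance to the initial solid. Each pore has its own level and its own concentration. The open pore carries a macroscopic diffusion equation, which degenerates where the medium clogs. Sealed pores relax towards equilibrium and retain a positive area.

The upscaled model for general grain shapes was derived by formal expansions by van Noorden \cite{Noorden} in two dimensions and by Schulz et al.\ \cite{Schulzetal} in three; see \cite{BWP} for a phase-field version. In it, one macroscopic concentration drives all walls in a cell. For one-parameter geometries its solvability up to clogging is studied in \cite{Schulzetal,Schulz}. A related model with parallel surfaces is analyzed before clogging, and simulated beyond it, in \cite{NEM}. Corollary \ref{cor:levelset} shows that models with one concentration per cell cannot in general be continued past an occlusion.

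Rigorous derivations with a solution-dependent geometry were given for balls with an averaged rate in \cite{GahnPop,WiedemannPeter}, with Stokes flow in \cite{GPPW}, and in dilute regimes by Eden and H\"ofer \cite{EdenHofer}. The latter describe the problem without averaging as currently out of reach. Eden \cite{Eden} allows changes of shape for osmotic membranes with surface tension, for short times and for small normal graphs over a reference surface. All these results exclude contact between inclusions. Unlike ours, they cover three dimensions and both directions of motion.

For fixed $\eps$, our model is a one-phase Stefan problem with a kinetic condition; see \cite{FriedmanHu} for local classical solutions. We define global solutions as limits of a time discretization, as is customary for geometric flows \cite{ATW}. We also use some known devices: the bound for time derivatives on monotone families of domains (compare \cite{GianazzaSavare}), Campanato's comparison with harmonic functions, and Moser's logarithmic test function \cite{Moser}.

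Section \ref{sec:micro} introduces the microscopic model and Section \ref{sec:main} states the results. Section \ref{sec:existence} contains the \textit{a priori} estimates and the existence proof. The macroscopic model is derived in Section \ref{sec:macro}, and Section \ref{sec:conclusion} discusses what remains open. Auxiliary facts are collected in the appendix.

\section{The microscopic model}\label{sec:micro}

Let $T>0$ be arbitrary, $\Omega=\R^2/\Z^2$, $Y=(0,1)^2$, and $2\le\eps^{-1}\in\N$. Initially the solid occupies $\eps S$, where $S\subset\R^2$ is $\Z^2$-periodic. The unknown $u$ is the excess of the solute concentration over its equilibrium value, and $\rho$ is the corresponding excess of the mineral density.\\[0.5em]
{\bf Problem P$_\eps$.} Find the fluid domain $\Omega_\eps(t)$ and $u$ such that
\begin{equation}\label{eq:micro}
\begin{aligned}
\partial_tu-\Delta u&=0&&\text{in }\Omega_\eps(t),\\
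-\nabla u\cdot\nu&=\mathcal V\,(\rho-u)&&\text{on }\partial\Omega_\eps(t),\\
\mathcal V&=\eps g(u)&&\text{on }\partial\Omega_\eps(t),\\
\Omega_\eps(0)=\Omega\setminus\eps S,\qquad u(0)&=\uin .
\end{aligned}
\end{equation}
Here $\nu$ is the outer normal of the fluid, and $\mathcal V$ is the speed at which the wall advances into the fluid. The second equation expresses conservation of mass. The scaling is that of \cite{Noorden,GahnPop}.

\subsection{Transformation to the cell scale}

We use the variable $y=x/\eps$ on the torus $\Te=\R^2/\eps^{-1}\Z^2$, and identify functions on $\Te$ with periodic functions on $\R^2$. The problem becomes
\begin{equation}\label{eq:microcell}
\partial_tu=\eps^{-2}\Delta u\ \text{ in }F(t),\qquad -\eps^{-2}\nabla u\cdot\nu=g(u)(\rho-u)\ \text{ on }\partial F(t),
\end{equation}
where $F(t)=\eps^{-1}\Omega_\eps(t)$ and the wall advances with speed $g(u)$. We describe the geometry by
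\[
R(t,y)=\dist(y,\Te\setminus F(t)),\qquad R(0,y)=d(y):=\dist(y,S).
\]
For $0\le\ell<d(y)$, let $P(\ell,y)$ be the connected component of $\{d>\ell\}\subset\R^2$ containing $y$. We write $|P|$ for the area of a bounded component, and for the area of $P\cap Y$ if $P$ is unbounded.\\[0.5em]
{\bf Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $0<M<\rho$, $\uin\in H^1(\Omega)$ and $0\le\uin\le M$. The rate $g:[0,M]\to\R$ is Lipschitz and strictly increasing, with $g(0)=0$. We put $V=g(M)$.
\item\label{A2} $S\ne\R^2$ is nonempty, closed, periodic, and a union of closed discs of a fixed radius $r_0>0$.
\item\label{A3} There are \emph{critical levels} $0=\ell_0<\ell_1<\dots<\ell_m=\max d$ with the following property. For $i<m$, the set $\{d>\ell_i\}$ has finitely many components up to integer translations. For $\ell\in(\ell_i,\ell_{i+1})$, each of them contains exactly one component of $\{d>\ell\}$. This component is a Lipschitz domain, and its area is a $C^1$ function of $\ell$ with bounded derivative.
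\item\label{A4} There is a critical level $\ell_c>0$ such that $\{d>\ell\}$ has exactly one unbounded component $P_\infty(\ell)$ for $\ell<\ell_c$, and none for $\ell\ge\ell_c$. Some point $y_*$ with $d(y_*)>\ell_c$ belongs to all $P_\infty(\ell)$.
\end{enumerate}
Assumption \ref{A2} allows all $C^{1,1}$ shapes, as well as overlapping grains. Assumption \ref{A3} is a finiteness condition on the changes of topology. Assumption \ref{A4} says that the medium clogs in all directions at the same level, and that clogging leaves pores behind. It implies that $P_\infty(\ell)$ is periodic. A square array of disjoint equal discs satisfies \ref{A2}--\ref{A4}; another example is given in Corollary \ref{cor:levelset}.

We set $\gamma(\ell,y)=-\partial_\ell\log|P(\ell,y)|$, and $\gamma=0$ at critical levels. By the coarea formula, for a.e.\ $\ell$ this is the specific surface $\Hone(\partial P)/|P|$, with the length taken per cell if $P$ is unbounded.

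\subsection{Weak formulation of the micro model}

In each time step we remove from the fluid the points that the wall reaches at the local speed.

\begin{definition}\label{def:scheme}
Let $0<h\le1$, $F^1=\{d>0\}\subset\Te$ and $u^0=\uin(\eps\,\cdot)$. Given $F^n$ and $u^{n-1}$, put $R^n=\dist(\cdot,\Te\setminus F^n)$. Find $u^n\in H^1(F^n)$ and $\vartheta^n:F^n\to[0,1]$ such that $\vartheta^n=1$ where $R^n<hg(u^n)$, $\vartheta^n=0$ where $R^n>hg(u^n)$, and
\begin{equation}\label{eq:scheme}
\int_{F^n}\frac{u^n-u^{n-1}}h\,\phi+\eps^{-2}\nabla u^n\cdot\nabla\phi+\frac{\vartheta^n}h(\rho-u^n)\phi\,dy=0\qquad\text{for all }\phi\in H^1(F^n).
\end{equation}
Then put $F^{n+1}=\{y\in F^n:R^n>hg(u^n)\}$. For $t\in((n-1)h,nh]$ we define
\[
(F^h,R^h,u^h,\chi^h,\mu^h)(t)=(F^n,R^n,u^n,\one_{F^n},\vartheta^n/h),
\]
with $R^h(0)=d$ and $\chi^h(0)=\one_{F^1}$. Functions on the fluid, and their gradients, are extended by zero.
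\end{definition}

\begin{definition}\label{def:gen}
A triple $(R_\eps,\chi_\eps,u_\eps)$ on $[0,T]\times\Te$ is a \emph{generalized solution} of Problem P$_\eps$ if, along some sequence $h\to0$, we have $R^h\to R_\eps$ uniformly, $\chi^h\overset{*}{\rightharpoonup}\chi_\eps$ and $\chi^hu^h\overset{*}{\rightharpoonup}\chi_\eps u_\eps$ in $L^\infty$. The fluid is $F_\eps=\{R_\eps>0\}$.
\end{definition}

As usual for Stefan problems, the definition allows a mushy region, where $\chi_\eps\neq\one_{F_\eps}$.

\section{Main results}\label{sec:main}

The first theorem gives existence, and shows in what sense generalized solutions solve \eqref{eq:microcell}.

\begin{theorem}\label{thm:existence}
For every $\eps$ there is a generalized solution on $[0,T]$. For every generalized solution, $\one_{F_\eps}\le\chi_\eps\le1$, $0\le u_\eps\le M$, $\nabla u_\eps\in L^2(F_\eps)$, and $\partial_tu_\eps=\eps^{-2}\Delta u_\eps$ in $F_\eps$. Moreover:
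\begin{enumerate}[label=(\roman*)]
\item If $t_1<t_2$, $R_\eps(t_2,y)>0$ and $\eta>0$, then
\[
0\le R_\eps(t_1,y)-R_\eps(t_2,y)\le\int_{t_1}^{t_2}\ \sup_{F_\eps(t)\cap B(y,R_\eps(t,y)+\eta)}g(u_\eps(t))\,dt .
\]
\item In every open subset of $(0,T)\times\Te$ in which $\chi_\eps=\one_{F_\eps}$ a.e., and for every unit vector $e$, we have in the sense of distributions
\[
\partial_t\big(\chi_\eps(u_\eps-\rho)\big)=\eps^{-2}\nabla\cdot(\chi_\eps\nabla u_\eps),\qquad
-\partial_t\chi_\eps\ge\partial_e\big(\chi_\eps g(u_\eps)\big)-\chi_\eps\partial_eg(u_\eps).
\]
\end{enumerate}
\end{theorem}

Suppose that, near some point, there is no mushy region, the wall is smooth, and $u_\eps$ is smooth up to the wall. Then (i), with $y$ close to the wall, says that the speed is at most $g(u_\eps)$. The inequality in (ii), with $e=-\nu$, says that it is at least $g(u_\eps)$. The equation in (ii) gives the flux condition. So the solution is classical there.

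We turn to the limit. Its unknowns are $R_0(t,x,y)\ge0$ and $u_0(t,x,y)$, both periodic in $y$. The components of $F_0(t,x)=\{y\in\R^2:R_0(t,x,y)>0\}$ are called \emph{pores}. A pore is \emph{sealed} if it is bounded and \emph{open} otherwise. The thickness of the deposit in the open pore and the concentration there are
\begin{equation}\label{eq:sU}
s(t,x)=\min\{d(y_*)-R_0(t,x,y_*),\ell_c\},\qquad U(t,x)=u_0(t,x,y_*)\ \text{ if }s<\ell_c .
\end{equation}
We put $U=0$ where $s=\ell_c$. The effective diffusion matrix is given by $A(\ell_c)=0$ and
\[
A(\ell)p\cdot p=\inf\Big\{\int_{P_\infty(\ell)\cap Y}|p+\nabla\phi|^2dy:\phi\in C^\infty_{\rm per}(Y)\Big\},\qquad \ell<\ell_c .
\]
{\bf Problem P$_0$.} Find $R_0$ and $u_0$, continuous in time, with $R_0(0)=d$, $u_0(0)=\uin(x)$, and
\begin{subequations}\label{eq:P0}
\begin{align}
\partial_t\int_{Y\cap F_0}(u_0-\rho)\,dy&=\nabla_x\cdot\big(A(s)\nabla_xU\big)&&\text{in }(0,T)\times\Omega,\label{eq:P0a}\\
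\nabla_yu_0=0,\qquad\partial_tR_0&=-g(u_0)&&\text{in all pores},\label{eq:P0b}\\
\partial_tu_0&=-\gamma(d-R_0,y)\,g(u_0)(\rho-u_0)&&\text{in sealed pores}.\label{eq:P0c}
\end{align}
\end{subequations}
Continuity in time means in particular that a new pore inherits the concentration of the pore from which it splits.

\begin{definition}\label{def:macro}
A \emph{cell evolution} with initial value $a$ is a pair $(R,u)$ with the following properties. The function $R\ge0$ is continuous on $[0,T]\times\R^2$ and nonincreasing in $t$, with $R(0)=d$. The function $u:\{R>0\}\to[0,M]$ is locally absolutely continuous in $t$, with $u(0)=a$. Equations \eqref{eq:P0b} and \eqref{eq:P0c} hold.

A measurable pair $(R_0,u_0)$ is a \emph{weak solution} of Problem P$_0$ if:
\begin{enumerate}[label=(\roman*)]
\item for a.e.\ $x$ it is a periodic cell evolution with initial value $\uin(x)$;
\item $\psi(s)$ and $\psi(s)U$ belong to $L^2((0,T),H^1(\Omega))$ for all $\psi\in C^1_c([0,\ell_c))$, which defines $\nabla U$ a.e.\ on $\{s<\ell_c\}$;
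\item $A(s)\nabla U\in L^2$, and \eqref{eq:P0a} holds in distributions, with initial value $|Y\setminus S|(\uin-\rho)$ for the integral on the left.
\end{enumerate}
\end{definition}

For a function $\phi$ on $[0,T]\times\Te$ we put $\teps\phi(t,x,y)=\phi(t,[x/\eps]+y)$. Let
\[
c_*=(1-M/\rho)\min\{|P(\ell_i,y)|:\ i<m,\ d(y)>\ell_i\}>0 .
\]

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4}, and let $(R_\eps,\chi_\eps,u_\eps)$ be any generalized solutions. Every sequence $\eps\to0$ has a subsequence along which, for all $p<\infty$,
\begin{align*}
\teps R_\eps&\to R_0&&\text{in }L^p(\Omega,C([0,T]\times\overline Y)),\\
\teps\chi_\eps\to\one_{F_0},\qquad\teps(\chi_\eps u_\eps)&\to\one_{F_0}u_0&&\text{in }L^p((0,T)\times\Omega\times Y),
\end{align*}
where $(R_0,u_0)$ is a weak solution of Problem P$_0$. Moreover, $\one_{F_0}\partial_tu_0\in L^2((0,T)\times\Omega\times Y)$, and every pore has area at least $c_*$. The same convergences hold for the time-discrete solutions with any steps $h_\eps\le\eps^{12}$.
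\end{theorem}

In particular, mushy regions disappear in the limit. Theorem \ref{thm:main} also shows where the level-set model of \cite{Noorden,Schulzetal} ceases to be valid. In that model the pore space is $\{d>s(t,x)\}$. For $\uin\equiv M$, its spatially constant solution is determined by
\begin{equation}\label{eq:levelset}
s'=g(U),\qquad s(0)=0,\qquad(\rho-U)\,|Y\cap\{d>s\}|=(\rho-M)|Y\setminus S| .
\end{equation}

\begin{corollary}\label{cor:levelset}
Let $S$ consist of the discs of radius $\frac18$ centered at $(\pm\frac16,\pm\frac16)+\Z^2$. There are $M<\rho$ and $T$ such that, for $\uin\equiv M$, the level-set model \eqref{eq:levelset} fills the pore around $y=0$ before time $T$ and does not clog. Every limit in Theorem \ref{thm:main} is independent of $x$, and in it this pore keeps an area of at least $c_*$.
\end{corollary}

\begin{proof}
Assumptions \ref{A2}--\ref{A4} hold with $y_*=(\frac12,\frac12)$. The central pore is sealed at the level $\ell_1=\frac1{24}$ and vanishes at $\ell_2=d(0)=\frac{\sqrt2}6-\frac18$, while $\ell_c=\frac5{24}>\ell_2$. Fix $\ell\in(\ell_2,\ell_c)$ and define $M$ by $(1-M/\rho)|Y\setminus S|=|Y\cap\{d>\ell\}|$. The solution of \eqref{eq:levelset} increases to $\ell$, so it exceeds $\ell_2$ at some finite time. The discrete solutions are unique (Lemma \ref{lem:basic}), hence $\Z^2$-periodic, so the limit does not depend on $x$. The area bound is part of Theorem \ref{thm:main}.
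\end{proof}

\section{Existence of a microscopic solution and \textit{a priori} estimates}\label{sec:existence}

In this section we mostly drop the index $h$. Constants $C$ depend on the data and on $T$, but not on $\eps$ or $h$. We write $\|\cdot\|$ for the $L^2$-norm over the current fluid domain, and $(f)_D$ for the mean of $f$ over $D$.

\subsection{The time-discretized model}

\begin{lemma}\label{lem:basic}
The problem in Definition \ref{def:scheme} has a unique solution. We have $u^n\in C^1(F^n)$, $0\le u^n\le M$, and
\begin{equation}\label{eq:speed}
0\le R^n-R^{n+1}\le hV,\qquad\int_{t_1}^{t_2}\mu\,dt\le\chi(t_1)-\chi(t_2+h).
\end{equation}
For $0<\eta<\frac12$,
\begin{gather}
\int_0^T\|\nabla u\|^2dt\le\frac{M^2}2,\qquad\int_0^T\!\!\int_{\{u<\eta\}}|\nabla u|^2\le M\eta,\label{eq:energy}\\
\int_0^T\|\nabla\log(u+\eta)\|^2dt\le\log\frac{M+\eta}\eta+\rho\,\eps^2\int_0^T\!\!\int_{\Te}\frac\mu{u+\eta}.\label{eq:log}
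\end{gather}
Finally, $m^n=\one_{F^{n+1}}(u^n-\rho)$ satisfies, for bounded $\phi\in H^1(F^n)$,
\begin{equation}\label{eq:mass}
\Big|\int_{F^n}(m^n-m^{n-1})\phi+h\eps^{-2}\nabla u^n\cdot\nabla\phi\,dy\Big|\le e^n\|\phi\|_\infty,\qquad\text{where }\sum_ne^n\le Ch .
\end{equation}
\end{lemma}

\begin{proof}
Put $b=u+\vartheta(\rho-u)$. As a function of $u\in[0,M]$, this equals $u$ below the threshold $g^{-1}(R^n/h)$ and $\rho$ above it, and it fills the gap at the threshold. So it is a maximal monotone graph, which we extend to $\R$ with slope one. Then \eqref{eq:scheme} is the Euler--Lagrange equation of a convex coercive functional on $H^1(F^n)$, and has a solution. Testing with $(u^n-M)_+$ and $(u^n)_-$ gives $0\le u^n\le M$. The Laplacian of $u^n$ is bounded, so $u^n$ is $C^1$ and $F^{n+1}$ is open. By monotonicity, two solutions differ by a constant on each component of $F^n$. If this constant is not zero, then $b=\rho$ on the component, which contradicts $\int b=\int u^{n-1}$ there.

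The bounds \eqref{eq:speed} follow from $\{R^n>hV\}\subset F^{n+1}\subset F^n$ and $\vartheta^n\le\one_{F^n}-\one_{F^{n+1}}$. For convex $\Psi\ge0$, test \eqref{eq:scheme} with $\Psi'(u^n)$ and sum over $n$. Since the domains decrease and $|\Te|=\eps^{-2}$,
\[
\int_0^T\!\!\int_{F}\Psi''(u)|\nabla u|^2\le\max_{[0,M]}\Psi+\rho\,\eps^2\int_0^T\!\!\int\mu\,(\Psi'(u))_- .
\]
The choices $\Psi'=u$, $\Psi'=\min\{u,\eta\}$ and $\Psi'=-1/(u+\eta)$ give \eqref{eq:energy} and \eqref{eq:log}.

We have $u^n-u^{n-1}+\vartheta^n(\rho-u^n)=m^n-m^{n-1}$ on $F^n$, except on the set $\{R^n=hg(u^n)\}$. Almost everywhere on this set, $1=|\nabla R^n|=h|\nabla g(u^n)|$. So its area is at most $Ch^2\|\nabla u^n\|^2$, and \eqref{eq:mass} follows from \eqref{eq:energy}.
\end{proof}

The next lemma says that the wall is not too slow.

\begin{lemma}\label{lem:lower}
\begin{enumerate}[label=(\roman*)]
\item Let $e$ be a unit vector, $I\subset(0,T)$ an interval, and $0\le\varphi\in C_c^\infty([0,T]\times\R^2)$. Let $\beta(t)\in H^1_{\rm loc}(F(t))$ satisfy $0\le\beta\le1$, and suppose that $\iint|\nabla\beta|^2\le1$ over the points within distance $V$ of the support of $\varphi$. Then
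\[
\int_I\int\mu\beta\varphi\ \ge\ -\int_I\int_{F}\partial_e\big(g(u)\beta\varphi\big)-C_\varphi h^{1/2}.
\]
\item If a smooth closed curve $\mathcal C$ is not contained in $F^n$, then
\[
\sup_{\mathcal C\cap F^{n+1}}g(u^n)\le\int_{\mathcal C\cap F^n}\Big(\frac{\vartheta^n}h+|\nabla g(u^n)|\Big)d\Hone .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=g(u^n)$. Consider a line or a curve, parametrized by arc length $\tau$, and a maximal interval $(a,b)$ of it in $F^n$. Let $c$ be the infimum of the $\tau\in(a,b)$ with $\tau-a\ge hf(\tau)$, and $c=b$ if there is none. On $(a,c)$ we have $R^n\le\tau-a<hf$, so $\vartheta^n=1$ there and $c-a\le hV$. If $c<b$, then $f(c)\le(c-a)/h$.

For (i), take a.e.\ line in the direction $e$, and put $q=\beta\varphi$ and $\omega=\int_a^c(|f'|+|q'|)$. If $c=b$, then $(fq)(a)-(fq)(b)\le C_\varphi\omega$. If $c<b$, then
\[
\frac1h\int_a^c\vartheta^nq\ge f(c)\min_{[a,c]}q\ge(fq)(a)-C_\varphi\omega\ge(fq)(a)-(fq)(b)-C_\varphi\omega .
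\]
No error term is needed if $q$ vanishes near $[a,c]$, or if $a=-\infty$. Sum over the intervals and integrate over the lines and in time. The total error is at most $C_\varphi\iint(|\nabla u|+|\nabla q|)$, taken over the part of $\{\vartheta=1\}$ within distance $hV$ of the support of $\varphi$. Each point has $\vartheta=1$ in at most one step, so this set has measure at most $C_\varphi h$. The Cauchy--Schwarz inequality gives (i).

For (ii), let $\tau\in(a,b)$ correspond to a point of $F^{n+1}$. Then $\tau-a\ge R^n>hf(\tau)$, so $c\le\tau$. Hence $f(\tau)\le(c-a)/h+\int_c^\tau|f'|$, which is the claim.
\end{proof}

\subsection{The concentration at the tips of the solid}

Fix $0<\lambda\le\frac12$ and assume $h\le\lambda^{12}$. Constants do not depend on $\lambda$. Put $p=\lceil\lambda^4/h\rceil$ and $E^n=\|\nabla u^n\|^2$. By \eqref{eq:energy} and averaging over $n_1\in\{1,\dots,p\}$, we can choose $n_0=0$ and $n_j=n_1+(j-1)p$ so that
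\begin{equation}\label{eq:restart}
\sum_jE^{n_j}\le C\lambda^{-4}.
\end{equation}
The steps $n_j<n\le n_{j+1}$ form the $j$-th \emph{window}, of duration at most $2\lambda^4$. In it we define $w^n\in H^1(F^n)$ by the Neumann problem
\begin{equation}\label{eq:w}
\int_{F^n}\dot w^n\phi+\eps^{-2}\nabla w^n\cdot\nabla\phi\,dy=0,\qquad\dot w^n=\frac{w^n-w^{n-1}}h ,
\end{equation}
started from $u^{n_j}$ in place of $w^{n_j}$. Let $w(t)$ be the piecewise constant interpolation.

\begin{lemma}\label{lem:w}
We have $u\le w\le M$ and
\begin{equation}\label{eq:wglobal}
\int_0^T\|\nabla w\|^2dt\le C,\qquad\int_0^T\|w-u\|_{L^1(F(t))}\,dt\le C\lambda^4\eps^{-2}.
\end{equation}
In the $j$-th window, with $E=E^{n_j}$ and any $q\ge1$,
\begin{equation}\label{eq:half}
\|\nabla w^n\|^2\le E,\qquad 2\eps^2\sum_nh\|\dot w^n\|^2\le E,\qquad\sum_{n>n_j+q}h\|\nabla w^n-\nabla w^{n-q}\|^2_{L^2(F^n)}\le2qhE .
\end{equation}
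\end{lemma}

\begin{proof}
The difference $w-u$ solves \eqref{eq:w} with the source $\mu(\rho-u)\ge0$, and starts from zero. So it is nonnegative, and its integral is at most $\rho$ times the area removed in the window. The maximum principle gives $w\le M$.

Put $a^n=\|\nabla w^n\|^2$. Testing with $w^n-w^{n-1}$ and using $F^n\subset F^{n-1}$ gives $2\eps^2h\|\dot w^n\|^2+a^n\le a^{n-1}$. This proves the first two bounds in \eqref{eq:half}, and with \eqref{eq:restart} we obtain \eqref{eq:wglobal}. Testing with $w^n-w^{n-q}$ gives
\[
\|\nabla w^n-\nabla w^{n-q}\|^2_{L^2(F^n)}\le a^{n-q}-a^n+2\eps^2\|\dot w^n\|\sum_{i=n-q+1}^nh\|\dot w^i\| .
\]
Multiply by $h$ and sum. The first two terms telescope to at most $qhE$. The last term contributes at most $2\eps^2qh\sum h\|\dot w^n\|^2\le qhE$.
\end{proof}

The following estimate is central. It bounds the speed of the wall, which is determined by point values, by mean values on a scale independent of $h$.

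\begin{proposition}\label{prop:upper}
Let $W(t,y)$ be the supremum of $(w(t))_D$ over all discs $D\subset B(y,R(t,y))$ of radius $\lambda^{12}$. If $t_1<t_2\le T$ and $R(t_2,y)\ge\lambda(t_2-t_1)+\lambda^2$, then
\[
R(t_1,y)-R(t_2,y)\le\int_{t_1}^{t_2}g(W(t,y))\,dt+\lambda(t_2-t_1)+C\lambda^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decay of the local energy.} For $\lambda h/2\le r\le\lambda^{12}$ put $q=\lceil r^{2/3}/h\rceil$, so that $r^{2/3}\le qh\le2r^{2/3}$. Define
\[
\omega_r^n=\sup\big\{\|\nabla w^n\|_{L^2(B(z,r))}:\ R^n(z)\ge r,\ R^{n-q}(z)\ge\lambda r^{2/3}\big\},
\]
with $\omega_r^n=0$ if $n\le q$ or if there is no such $z$. Suppose that $n$ and $n-q$ lie in the same window. We have $\Delta w^{n-q}=\eps^2\dot w^{n-q}$ in $B(z,\lambda r^{2/3})$, so the interior estimate \eqref{eq:campanato} gives
\[
\omega_r^n\le\|\nabla w^n-\nabla w^{n-q}\|_{L^2(F^n)}+\lambda^{-1}r^{1/3}\|\nabla w^{n-q}\|+Cr^{2/3}\eps^2\|\dot w^{n-q}\| .
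\]
For the other steps of the window, at most $q$ in number, we use $(\omega_r^n)^2\le E$. By \eqref{eq:half}, the sum of $h(\omega_r^n)^2$ over the window is at most $Cr^{2/3}E$. By \eqref{eq:restart},
\begin{equation}\label{eq:omega}
\sum_nh\,\omega_r^n\le C\lambda^{-2}r^{1/3}.
\end{equation}

\emph{Step 2: a barrier.} Let $n'$ and $n''$ be the steps containing $t_1$ and $t_2$. Put
\[
b^{n'}=R^{n'}(y),\qquad b^{n+1}=\min\{b^n-\lambda h,\ R^{n+1}(y)\}.
\]
Then $B(y,b^n)\subset F^n$, and $b^n\ge R^n(y)-\lambda(n-n')h\ge\lambda^{12}$ for $n\le n''$. Suppose that $b^{n+1}<b^n-\lambda h$. Then there is a point $z\in F^n\setminus F^{n+1}$ with $|z-y|=b^{n+1}$, and $b^n-b^{n+1}\le R^n(z)\le hg(u^n(z))$. In either case,
\begin{equation}\label{eq:barrier}
b^n-b^{n+1}\le\lambda h+h\sup_{B(y,b^n-\lambda h)}g(w^n).
\end{equation}

\emph{Step 3: point values.} Let $(n-n')h\ge2\lambda^8$ and $z\in B(y,b^n-\lambda h)$. Let $r$ range over the numbers $2^{-i}\lambda^{12}$, $i\ge0$, down to the one $r_*\in(\lambda h/2,\lambda h]$. Choose nested discs $D_r\subset B(y,b^n)$ of radius $r$, the smallest being $B(z,r_*)$. Since $b^{n-q}\ge b^n+\lambda qh$, each $D_r$ is admissible in the definition of $\omega_r^n$. The Poincar\'e inequality bounds the difference of the means over $D_{r/2}$ and $D_r$ by $C\omega_r^n$. With \eqref{eq:pointvalue} we get
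\[
w^n(z)\le W(nh,y)+C\sum_r\omega_r^n+C\lambda h\,\eps^2\|\dot w^n\| .
\]
By \eqref{eq:omega}, \eqref{eq:half} and \eqref{eq:restart}, the last two terms, multiplied by $h$ and summed over $n$, are at most $C\lambda^{-2}\lambda^4+Ch\lambda^{-1}\le C\lambda^2$. Now sum \eqref{eq:barrier}. The steps with $(n-n')h<2\lambda^8$ and the rounding of $t_1,t_2$ contribute at most $C\lambda^8$. Since $R(t_1,y)-R(t_2,y)\le b^{n'}-b^{n''}$, the claim follows.
\end{proof}

\subsection{Existence for the continuous model}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The functions $R^h$ are $1$-Lipschitz in $y$ and satisfy \eqref{eq:speed}. So the limits in Definition \ref{def:gen} exist along a subsequence. On a cylinder compactly contained in $F_\eps$, for small $h$, \eqref{eq:scheme} is the implicit Euler scheme for the heat equation. Hence $u^h\to u_\eps$ in $L^2_{\rm loc}(F_\eps)$, the gradients converge weakly there, and $u_\eps$ solves the heat equation. By \eqref{eq:energy}, the weak limits of $\chi^h\nabla u^h$ and $\chi^h\nabla g(u^h)$ vanish a.e.\ where $\chi_\eps=0$. Statement (ii) now follows from \eqref{eq:mass}, \eqref{eq:speed}, and Lemma \ref{lem:lower}(i) with $\beta=1$.

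For (i) we have to replace $w$ by $u$ in Proposition \ref{prop:upper}. Let $\lambda\le\eps/4$ be so small that $R^h(t_2,y)\ge\lambda$ for small $h$. Split $[t_1,t_2]$ into at most $T/\lambda+1$ intervals $[t',t'']$ of length at most $\lambda$. For one of them, let $y'$ be the point on a shortest segment from $y$ to the solid at time $t''$ for which $R^h(t'',y')=\lambda$. Then
\[
R^h(t',y)-R^h(t'',y)\le R^h(t',y')-R^h(t'',y').
\]
For $t\in[t',t'']$ the disc $B(t)=B(y',R^h(t,y'))$ has radius between $\lambda$ and $C\lambda$, and lies in $B(y,R^h(t,y)+C\lambda)$.

Put $v=w-u^h$ and $\zeta=\exp(-\dist(\cdot,y')/\lambda)$. Testing the equation for $v$ with $\zeta^2v^n$ gives
\[
\frac12\|\zeta v^n\|^2-\frac12\|\zeta v^{n-1}\|^2+\frac h{2\eps^2}\|\zeta\nabla v^n\|^2\le\frac{2h}{\eps^2\lambda^2}\|\zeta v^n\|^2+\rho M\int\vartheta^n\zeta^2 .
\]
A window lasts at most $2\lambda^4\le\eps^2\lambda^2/8$, so the first term on the right can be absorbed in each window. Also $\sum_n\int\vartheta^n\zeta^2\le\int\zeta^2\le C\lambda^2$. Therefore
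\[
\int_0^T\|\zeta\nabla v\|^2dt\le C\lambda^2,\qquad\int_0^T\|\zeta v\|^2dt\le C\lambda^6 .
\]
By \eqref{eq:chain}, any disc $D\subset B(t)$ of radius $\lambda^{12}$ satisfies $(v)_D\le C\lambda^{-1}\|\zeta v\|+C|\log\lambda|\,\|\zeta\nabla v\|$. The integral of this bound over $[t',t'']$ is at most $C\lambda^{3/2}|\log\lambda|$. Apply Proposition \ref{prop:upper} at $y'$ and sum over the intervals:
\[
R^h(t_1,y)-R^h(t_2,y)\le\int_{t_1}^{t_2}\sup_Dg\big((u^h)_D\big)\,dt+C\lambda^{1/2}|\log\lambda| .
\]
Here $D$ ranges over the discs of radius $\lambda^{12}$ in $F^h(t)\cap B(y,R^h(t,y)+C\lambda)$. Let $h\to0$, using the strong convergence in $F_\eps$ and the bound $u^h\le M$. Then let $\lambda\to0$.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We first prove Theorem \ref{thm:main} for the discrete solutions with steps $h_\eps\le\eps^{12}$. We denote them by $R^\eps,\chi^\eps,u^\eps,\mu^\eps,F^\eps$, and let $w^\eps$ be the comparison function for $\lambda=\eps$. For a cell $k\in\Z^2/\eps^{-1}\Z^2$ put
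\[
\langle f\rangle_k=\int_0^T\!\!\int_{\R^2}\chi^\eps f\,e^{-|y-k|}\,dy\,dt,\qquad\E_k=\big\langle|\nabla u^\eps|^2+|\nabla w^\eps|^2\big\rangle_k .
\]
By \eqref{eq:energy} and \eqref{eq:wglobal}, $\sum_k\E_k\le C$. We call $k$ \emph{regular} if $\E_k\le\eps^{1/2}$. At most $C\eps^{-1/2}$ cells are not regular. This is much less than the $\eps^{-1}$ cells needed to form a barrier across $\Omega$.

In a \emph{sequence of cells} $k=k_\eps$, all functions are translated by $k_\eps$ and regarded as functions on $[0,T]\times\R^2$. A property of the limits of all such sequences will often be used, by contradiction, as a property that holds uniformly in $k$.

\subsection{Compactness results}

\subsubsection{Convergence of the geometry}

\begin{proposition}\label{prop:geometry}
Every sequence of regular cells has a subsequence along which $R^\eps\to R$ locally uniformly and $\chi^\eps g(u^\eps)\overset*\rightharpoonup G$. With $F=\{R>0\}$, we have $\chi^\eps(t)\to\one_{F(t)}$ in $L^1_{\rm loc}$ for every $t$. The function $G(t)$ is constant on each pore, vanishes outside $F(t)$, and
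\begin{equation}\label{eq:Rsigma}
R(t,y)=d(y)-\sigma(t,y)\quad\text{in }F,\qquad\text{where }\sigma(t,y)=\int_0^tG(t',y)\,dt' .
\end{equation}
The pore containing $y$ at time $t$ is $P(\sigma(t,y),y)$.
\end{proposition}

\begin{proof}
By \eqref{eq:speed} and Helly's selection principle, we may assume that $R$ and $G$ exist and that $\chi^\eps(t)\overset*\rightharpoonup\chi(t)$ for every $t$. Clearly $\chi=1$ on $F$, and $\chi=G=0$ on $S$. Since $\E_k\to0$, the function $G(t)$ is constant on pores.

\emph{Step 1: $R\ge d-\sigma$ in $F$.} Let $0<a<R(t,y)$ and $B=B(y,a)$. For times up to $t$, \eqref{eq:chain} gives
\[
W\le(u^\eps)_B+C_a\|w^\eps-u^\eps\|_{L^1(F^\eps)}+C_a|\log\eps|\,\|\nabla w^\eps\|_{L^2(B(y,R^\eps))}.
\]
By \eqref{eq:wglobal} and regularity, the time integral of the last two terms is $O(\eps^2+\eps^{1/4}|\log\eps|)$. By the Poincar\'e inequality, $\int_0^tg((u^\eps)_B)\to\sigma(t,y)$. Proposition \ref{prop:upper} gives the claim.

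\emph{Step 2: $R\le d-\sigma$ in $F$.} Let $R(t,y)>0$, let $z\in S$ be nearest to $y$, and put $e=(y-z)/|y-z|$. By \ref{A2}, $S$ contains the disc $B(z_0,r_0)$ with $z_0=z-r_0e$. Let $Q_a$ be the rectangle of small half-width $a$ whose axis is the segment from $z_0$ to $y$. Lemma \ref{lem:lower}(i) and \eqref{eq:speed} give, for smooth $\varphi(y)\ge0$ with compact support,
\[
\int\big(\one_{\{d>0\}}-\chi(t)\big)\varphi\ge-\int_0^t\!\!\int G\,\partial_e\varphi .
\]
Let $\varphi$ increase to $\one_{Q_a}$. Near the side through $z_0$ we have $G=0$, and near the side through $y$ we have $G=G(\cdot,y)$. Therefore
\[
\int_{Q_a}\chi(t)\le|Q_a\setminus S|-2a\sigma(t,y)\le2a\big(d(y)-\sigma(t,y)\big)+O(a^3).
\]
On the other hand, $\chi(t)=1$ on $Q_a\cap B(y,R(t,y))$, which has area $2aR(t,y)-O(a^3)$. This proves \eqref{eq:Rsigma}, and also
\begin{equation}\label{eq:nomush}
\int_{Q_a\setminus B(y,R(t,y))}\chi(t)=O(a^3).
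\end{equation}
The function $\sigma(t,\cdot)$ is constant on each pore, and $d$ equals this constant on the boundary of the pore. So the pore is a component of $\{d>\sigma\}$.

\emph{Step 3: $\chi(t)=0$ a.e.\ outside $F(t)$.} By Lemma \ref{lem:rays}, a.e.\ $y'\notin S\cup F(t)$ is an interior point of a shortest segment from some $y$ to $S$. Suppose that $\sigma(t',y)>d(y')$ for some $t'\le t$ with $R(t',y)>0$. Then \eqref{eq:nomush} at time $t'$ gives $\int_{B(y',a)}\chi(t)=O(a^3)$, so $\chi(t)$ has density zero at $y'$. Otherwise $R(t,y)\ge|y-y'|$, and $y'$ lies on the boundary of a pore. These boundaries are contained in countably many level sets of $d$, and so form a null set. Hence $\chi(t)=\one_{F(t)}$. As the weak limit is an indicator function, the convergence is strong.
\end{proof}

We call $\sigma$ the \emph{level} of a pore, and record three consequences of \ref{A3}.
\begin{enumerate}[label=(G\arabic*)]
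\item\label{G1} If a pore $P$ has level $\sigma\in(\ell_i,\ell_{i+1})$, then the component $\hat P$ of $\{d>\ell_i\}$ containing $\overline P$ meets no other pore. Indeed, $\hat P$ was a pore at an earlier time. Any two pores inside $\hat P$ with levels below $\ell_{i+1}$ are nested by \ref{A3}, hence equal. Since levels are continuous in time, $\hat P$ contains a single pore until its level reaches $\ell_{i+1}$.
\item\label{G2} For a.e.\ $t$, a pore with $G>0$ has a noncritical level. More generally, its level avoids any given null set, because $\partial_t\sigma=G$. The total length in $\overline Y$ of the boundaries of such pores is at most $C$.
\item\label{G3} By the coarea formula, $-\partial_t\one_F=\sum_PG|_P\,\Hone|_{\partial P}\,dt$, where the sum is over the pores at time $t$.
\end{enumerate}

The next lemma replaces trace inequalities, which are not available.

\begin{lemma}\label{lem:trace}
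In Proposition \ref{prop:geometry}, let $\beta^\eps(t)\in H^1(F^\eps(t))$ be uniformly bounded, with $\langle|\nabla\beta^\eps|^2\rangle_k\to0$ and $\chi^\eps g(u^\eps)\beta^\eps\overset*\rightharpoonup G_\beta$. Then, weakly as measures on $[0,T]\times\R^2$,
\[
\mu^\eps\beta^\eps\to\sum_PG_\beta|_P\,\Hone|_{\partial P}\,dt .
\]
\end{lemma}

\begin{proof}
By linearity we may assume $0\le\beta^\eps\le1$. Let $\mu_\beta$ be a limit of $\mu^\eps\beta^\eps$. The function $G_\beta$ is constant on pores, and $0\le G_\beta\le G$. Lemma \ref{lem:lower}(i) gives $\mu_\beta\ge\partial_eG_\beta$ for every unit vector $e$. Hence, by \ref{G1} and \ref{G2},
\[
\mu_\beta\ge|\nabla_yG_\beta|=\sum_PG_\beta|_P\,\Hone|_{\partial P}\,dt .
\]
The same holds for $1-\beta^\eps$. By \ref{G3}, the two lower bounds add up to $-\partial_t\one_F$. By \eqref{eq:speed}, $\mu_\beta+\mu_{1-\beta}\le-\partial_t\one_F$. So both bounds are equalities.
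\end{proof}

\subsubsection{Isolation of the sealed pores}

Apply Lemma \ref{lem:trace} with $\beta^\eps=\eta/(u^\eps+\eta)$. Since $g(u)\le Cu$, we have $G_\beta\le C\eta$. So by \ref{G2}, the integral of $\mu^\eps/(u^\eps+\eta)$ over $(0,T)\times(k+Y)$ is at most $C+o(1)$, uniformly over regular cells. In the other cells it is at most $1/\eta$. Thus \eqref{eq:log} gives
\[
\limsup_{\eps\to0}\int_0^T\|\nabla\log(u^\eps+\eta)\|^2dt\le C|\log\eta|\qquad\text{for }0<\eta<\tfrac12 .
\]
Put $\eta_j=\exp(-2^j)$. If $J_\eps\to\infty$ slowly enough, then
\begin{equation}\label{eq:Lambda}
\Lambda_k=\eps^{-2}\E_k+\eps^{-2}\sum_{j=1}^{J_\eps}3^{-j}\big\langle|\nabla\log(u^\eps+\eta_j)|^2\big\rangle_k\qquad\text{satisfies}\qquad\eps^2\sum_k\Lambda_k\le C .
\end{equation}
A sequence of cells with bounded $\Lambda_k$ is eventually regular.

\begin{proposition}\label{prop:sealed}
In Proposition \ref{prop:geometry}, suppose that $\Lambda_k$ is bounded and $\chi^\eps u^\eps\overset*\rightharpoonup\one_Fu$. Let $\hat P$ be a bounded component of $\{d>\ell_i\}$. On the time interval in which $\hat P$ contains a pore $P(t)$ of level $\sigma(t)\in(\ell_i,\ell_{i+1})$, the quantity $(\rho-u|_{P(t)})|P(t)|$ is a.e.\ constant. Every pore has area at least $c_*$.
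\end{proposition}

\begin{proof}
Fix $t'<t''$ with $\ell_i<\sigma(t')<\sigma(t'')<\ell_{i+1}$. Constants in this proof may depend on these choices and on the sequence, but not on $\eps$ or $j$.

\emph{Step 1: curves on which the concentration is small.} Take $\zeta\in C_c^\infty(\hat P)$ with $\zeta=1$ on $\overline{P(t')}$. By Sard's theorem there is a nondegenerate compact interval $I\subset(0,1)$ of regular values of $\zeta$. For $\alpha\in I$, the set $\{\zeta=\alpha\}$ is a finite union of closed curves, whose lengths are bounded below. By \ref{G1}, the set $Z=\{\zeta\in I\}$ does not meet $F(t')$. Proposition \ref{prop:geometry} and \eqref{eq:speed} therefore give
\[
\int_{t'}^{t''}\!\!\int_Z\big(\mu^\eps+\chi^\eps|\nabla g(u^\eps)|+\chi^\eps\big)\to0 .
\]
By the coarea formula, for all times outside a set of measure $o(1)$ there is $\alpha\in I$ such that the integral of the same function over $\{\zeta=\alpha\}$ is $o(1)$. None of these curves then lies entirely in the fluid. By Lemma \ref{lem:lower}(ii), $u^n=o(1)$ uniformly on $\{\zeta=\alpha\}\cap F^{n+1}$, where $n$ is the corresponding step.

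\emph{Step 2: a cut-off function of small energy.} Fix a disc $B$ with closure in $P(t'')$. We have $\int_{t'}^{t''}g((u^\eps)_B)\to\sigma(t'')-\sigma(t')>0$. So there is $c>0$ such that $(u^\eps)_B\ge2c$ on a set of times in $(t',t'')$ of measure at least $c$. Fix $j$ large and put $\eta=\eta_j$. By Step 1 and Chebyshev's inequality, for small $\eps$ we find a step $n$ belonging to a time in $(t',t'')$, and $\alpha\in I$, with
\[
(u^n)_B\ge2c,\qquad u^n\le\eta\ \text{ on }\{\zeta=\alpha\}\cap F^{n+1},\qquad\int_{\hat P\cap F^n}|\nabla\log(u^n+\eta)|^2\le C3^j\eps^2 .
\]
Define
\[
\phi=\one_{\{\zeta>\alpha\}}\min\Big\{1,\ \Big(\log\frac{u^n+\eta}{2\eta}\Big)_+\Big/\log\frac{c+\eta}{2\eta}\Big\}.
\]
The second factor vanishes on $\{\zeta=\alpha\}\cap F^{n+1}$. So $\phi\in H^1(F^{n+1})$, its support lies in $\hat P$, and $\|\nabla\phi\|^2\le C(3/4)^j\eps^2$. By the Poincar\'e inequality on compact connected subsets, $\phi\to1$ in measure on $P(t'')$.

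\emph{Step 3: conservation of mass.} The domains decrease, so $\phi$ is admissible in \eqref{eq:mass} at all later steps. The total variation of $\int m\phi$ over these steps is at most
\[
\eps^{-2}\int_0^T\|\nabla u^\eps\|_{L^2(\hat P\cap F^\eps)}\,dt\ \|\nabla\phi\|+Ch\le C(3/4)^{j/2}+Ch .
\]
Let $\eps\to0$ and then $j\to\infty$. By \ref{G1}, $(\rho-u)|P(t)|$ is a.e.\ constant for $t>t''$ in the interval considered. Since $t''$ can be arbitrarily close to the left end of this interval, the first claim follows.

Letting $\sigma(t)\downarrow\ell_i$, we see that the constant is at least $(\rho-M)|\hat P|$. So $|P(t)|\ge(1-M/\rho)|\hat P|\ge c_*$. Pores at critical levels have area at least $c_*$ by definition. So does the open pore, because it contains $P(\ell_c,y_*)$ and its translates.
\end{proof}

\subsubsection{Time regularity of the concentration}

By \ref{A3}, there is $N$ such that $\gamma\le N$ on all components of area at least $c_*$. We compare $u^\eps$ with the solution of a problem in which the sink on the walls is spread over the pores. Put $\gamma^\eps=\chi^\eps\min\{N,\gamma(d-R^\eps,y)\}$. Define $\tu^n\in H^1(F^n)$ by $\tu^0=u^0$ and
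\[
\int_{F^n}\dot\tu^n\phi+\eps^{-2}\nabla\tu^n\cdot\nabla\phi+\gamma^\eps g(u^n)(\rho-u^n)\phi\,dy=0,\qquad\dot\tu^n=\frac{\tu^n-\tu^{n-1}}h .
\]

\begin{lemma}\label{lem:time}
We have $|\tu^\eps|\le C$,
\[
\int_0^T\big(\eps^2\|\dot\tu^\eps\|^2+\|\nabla\tu^\eps\|^2\big)dt\le C,\qquad\text{and}\qquad\eps^2\int_0^T\|u^\eps-\tu^\eps\|^2dt\to0 .
\]
\end{lemma}

\begin{proof}
The source is bounded, so the first bound follows from the maximum principle. The second follows by testing with $\tu^n-\tu^{n-1}$, as in Lemma \ref{lem:w}.

Put $z=u^\eps-\tu^\eps$ and $\beta^\eps=(\rho-u^\eps)z$. Then $\beta^\eps$ is bounded and $\int_0^T\|\nabla\beta^\eps\|^2\le C$. Fix $t<T$, and let $t_\eps$ be the end of the step containing $t$. For $L\in\N$ and $Q=(0,L)^2$, testing the equation for $z$ with $z$ gives
\[
\frac{\eps^2}2\|z(t)\|^2\le\frac{\eps^2}{L^2}\sum_k|X_k|,\qquad X_k=\int_0^{t_\eps}\!\!\int_{k+Q}\big(\mu^\eps-\gamma^\eps g(u^\eps)\big)\beta^\eps .
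\]
We always have $|X_k|\le CL^2$.

Consider a sequence of cells with $\Lambda_k\le K$ and $\langle|\nabla\beta^\eps|^2\rangle_k\le\eps$. By Propositions \ref{prop:geometry} and \ref{prop:sealed}, $\gamma^\eps\to\gamma(\sigma,y)$ in pores of noncritical level. In the other pores $g(u^\eps)\to0$ in $L^1_{\rm loc}$, by \ref{G2}. The measure in \ref{G3} gives no mass to $\{t\}\times\R^2$ or to $[0,T]\times\partial Q$. So Lemma \ref{lem:trace} gives, along a subsequence,
\[
X_k\to\int_0^t\sum_PG_\beta|_P\,\big(\Hone(\partial P\cap Q)-\gamma\,|P\cap Q|\big)\,dt' ,
\]
where $|P\cap Q|$ is the ordinary area. The bracket vanishes for the open pore, by periodicity, and for sealed pores with closure in $Q$. At most $CL$ other pores meet $\overline Q$. Hence $|X_k|\le CL+o(1)$, uniformly over such cells.

By \eqref{eq:Lambda}, the remaining cells form a fraction at most $C/K+C\eps$ of all cells. Thus $\limsup\eps^2\|z(t)\|^2\le C/L+C/K$. Let $K,L\to\infty$, and use dominated convergence in $t$.
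\end{proof}

\subsubsection{Strong convergence of $R^\eps$ and $u^\eps$}

Put $a=(d(y_*)-\ell_c)/2$ and
\[
s_k(t)=\min\Big\{\ell_c,\ \int_0^tg\big((u^\eps)_{B(k+y_*,a)}\big)\,dt'\Big\},\qquad s^\eps(t,x)=s_{[x/\eps]}(t).
\]
In Proposition \ref{prop:geometry}, the closure of $B(y_*,a)$ stays in the fluid as long as $\sigma(t,y_*)\le\ell_c$. Hence $s_k$ converges uniformly to the thickness $s$ defined by \eqref{eq:sU}. This has the following consequence. Let $\ell<\ell_c$, and let $K\subset P_\infty(\ell)$ be compact. Then, for small $\eps$,
\begin{equation}\label{eq:open}
k\text{ regular},\quad s_k(t)\le\ell\qquad\Longrightarrow\qquad k+K\subset F^\eps(t).
\end{equation}
Take for $K$ the closure of a smooth connected domain containing $B(y_*,a)$ and its four neighboring translates. The Poincar\'e inequality on $k+K$, at all times up to $t$, shows that neighboring regular cells $k,k'$ satisfy
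\begin{equation}\label{eq:neighbors}
\big|\min\{s_k(t),\ell\}-\min\{s_{k'}(t),\ell\}\big|\le C_\ell\,(\E_k+\E_{k'})^{1/2}.
\end{equation}
So the total variation of $\min\{s^\eps(t),\ell\}$ on $\Omega$ is at most $C_\ell\,\eps\sum_k\E_k^{1/2}+C\eps^{1/2}\le C_\ell$. Since $\ell<\ell_c$ is arbitrary and $s^\eps$ is uniformly Lipschitz in $t$, there is a subsequence with
\begin{equation}\label{eq:sconv}
s^\eps(\cdot,x)\to s(\cdot,x)\quad\text{uniformly on }[0,T],\ \text{for a.e.\ }x\in\Omega .
\end{equation}

\begin{lemma}\label{lem:unique}
A cell evolution is determined by its initial value and by the function $s$ in \eqref{eq:sU}. In particular, it is periodic in $y$.
\end{lemma}

\begin{proof}
As in Proposition \ref{prop:geometry}, the pore of $y$ is $P(\sigma,y)$ with $\sigma=d-R$. As long as it is open, it contains $y_*$, so $\sigma=s$ and $u=g^{-1}(s')$. By continuity, this or the initial value determines $u$ at the time of sealing. Afterwards, while $\ell_i\le\sigma<\ell_{i+1}$, equation \eqref{eq:P0c} says that $(\rho-u)|P(\sigma,y)|$ is constant. Then $\partial_t\sigma=g(u)$ is an ordinary differential equation for $\sigma$ with a locally Lipschitz right-hand side. Induction on $i$ gives uniqueness. An integer translate of a cell evolution is a cell evolution with the same $s$, which gives periodicity.
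\end{proof}

\begin{proposition}\label{prop:strong}
Along a subsequence, $\teps R^\eps$, $\teps\chi^\eps$ and $\teps(\chi^\eps u^\eps)$ converge as in Theorem \ref{thm:main}. For a.e.\ $x$, the limit is a periodic cell evolution with initial value $\uin(x)$ and thickness $s(\cdot,x)$, whose pores have area at least $c_*$. Moreover, $\one_{F_0}\partial_tu_0\in L^2$.
\end{proposition}

\begin{proof}
For $k=[x/\eps]$ put $\Lambda^\eps(x)=\Lambda_k+\langle|\dot\tu^\eps|^2+\eps^{-2}|\nabla\tu^\eps|^2\rangle_k$. By \eqref{eq:Lambda} and Lemma \ref{lem:time}, $\int_\Omega\Lambda^\eps\le C$. After passing to a subsequence, a.e.\ $x$ satisfies \eqref{eq:sconv}, as well as
\[
\langle|u^\eps-\tu^\eps|^2\rangle_k\to0,\qquad\uin(\eps(k+\cdot))\to\uin(x)\ \text{ in }L^2_{\rm loc}(\R^2).
\]
Fix such an $x$, and any subsequence on which $\Lambda^\eps(x)$ is bounded. Apply Proposition \ref{prop:geometry}. On each cylinder $(0,t)\times B$ with $\overline B\subset F(t)$, the piecewise linear interpolations of $\tu^\eps$ are bounded in $H^1$. Hence a further subsequence of $u^\eps$ converges strongly in $L^2_{\rm loc}(F)$. The limit $u$ is constant on pores, has $\partial_tu\in L^2$ locally, and satisfies $u(0)=\uin(x)$. Now $G=g(u)$, which gives \eqref{eq:P0b}. Differentiating the constant in Proposition \ref{prop:sealed} gives \eqref{eq:P0c} at noncritical levels. At critical levels $u=0$, and hence $\partial_tu=0$, for a.e.\ $t$. So $(R,u)$ is a cell evolution with thickness $s(\cdot,x)$. By Lemma \ref{lem:unique}, it does not depend on the subsequence.

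Let $X^\eps(x)$ be the triple $(\teps R^\eps,\teps\chi^\eps,\teps(\chi^\eps u^\eps))(\cdot,x,\cdot)$, regarded as an element of $C\times L^1\times L^1$ with the supremum norm in the first factor. We have shown that, for each $K$ and a.e.\ $x$,
\[
\|X^\eps(x)-X^{\eps'}(x)\|\,\one_{\{\Lambda^\eps(x)\le K,\ \Lambda^{\eps'}(x)\le K\}}\to0\qquad\text{as }\eps,\eps'\to0 .
\]
Since $|\{\Lambda^\eps>K\}|\le C/K$, the bounded sequence $X^\eps$ is Cauchy in measure. So it converges in every $L^p(\Omega)$, and a.e.\ along a subsequence. By Fatou's lemma, $\liminf\Lambda^\eps$ along this subsequence is integrable. It follows that the limit is the above cell evolution for a.e.\ $x$, and that $\one_{F_0}\partial_tu_0\in L^2$.
\end{proof}

\subsection{Derivation of the macroscopic equation}

By \eqref{eq:energy}, $J^\eps(t,x)=\eps^{-1}(\chi^\eps\nabla u^\eps)(t,x/\eps)$ is bounded in $L^2((0,T)\times\Omega)$. Let $\xi(t,x,y)$ be its two-scale limit along a subsequence. Proposition \ref{prop:strong} shows that $\xi=0$ outside $F_0$. With the second bound in \eqref{eq:energy}, it also shows that $\xi=0$ where $u_0=0$. By \ref{G2}, this includes all pores at critical levels, for a.e.\ $(t,x)$.

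Use smooth test functions $\varphi(t,x)$ and $\eps\varphi(t,x)\phi(x/\eps)$ in \eqref{eq:mass}, with $\phi$ periodic, and sum by parts in time. In the limit we obtain
\begin{equation}\label{eq:limitmass}
\partial_t\int_{Y\cap F_0}(u_0-\rho)\,dy=\nabla_x\cdot\int_Y\xi\,dy,\qquad\nabla_y\cdot\xi=0\ \text{ in }\R^2 ,
\end{equation}
with the initial value required in Definition \ref{def:macro}. It remains to compute $\int_Y\xi\,dy$.

\emph{Sealed pores.} Let $P$ be a sealed pore of noncritical level, and take $\zeta\in C_c^\infty(\hat P)$ equal to one near $\overline P$. By \ref{G1}, testing $\nabla_y\cdot\xi=0$ with $y_i\zeta$ gives $\int_P\xi\,dy=0$. So sealed pores do not contribute.

\emph{The open pore.} Fix $\ell<\ell_c$ and $\psi\in C^1([0,\ell_c])$ vanishing on $[\ell,\ell_c]$. Let $\zeta_0\in C_c^\infty(\R^2)$ satisfy $\sum_k\zeta_0(\cdot-k)=1$, and put
\[
\psi^\eps(t,x)=\sum_{k\text{ regular}}\psi(s_k(t))\,\zeta_0(x/\eps-k).
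\]
By \eqref{eq:sconv}, $\psi^\eps\to\psi(s)$ in $L^2$. Away from the cells that are not regular, $\nabla_x\psi^\eps$ is bounded in $L^2$ by \eqref{eq:neighbors}. Near those cells it is $O(\eps^{-1})$, on a set of area $O(\eps^{3/2})$. So $\nabla_x\psi^\eps$ is the sum of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1$. In particular $\psi(s)\in L^2((0,T),H^1(\Omega))$.

Let $\Phi$ be a smooth, periodic, divergence-free field with support in $P_\infty(\ell)$, and put $\bar\Phi=\int_Y\Phi$ and $\Phi^\eps=\Phi(x/\eps)$. By \eqref{eq:open}, $\psi^\eps\Phi^\eps$ has compact support in the fluid. Hence, for smooth $\varphi(t,x)$,
\[
\iint\varphi\,\psi^\eps J^\eps\cdot\Phi^\eps=-\iint u^\eps(t,x/\eps)\,\Phi^\eps\cdot(\varphi\nabla\psi^\eps+\psi^\eps\nabla\varphi).
\]
The part of the support of $\psi^\eps$ lying in $\{s>\ell\}$ has vanishing measure. On $\{s\le\ell\}$ we have $u_0=U$ on the support of $\Phi$. So Proposition \ref{prop:strong} and the above splitting of $\nabla\psi^\eps$ allow us to replace $u^\eps$ by $U$ on the right. Next, $\Phi^\eps\cdot\nabla\psi^\eps=\nabla\cdot(\psi^\eps\Phi^\eps)$ converges to $\bar\Phi\cdot\nabla\psi(s)$ in distributions. By the splitting, it also converges against bounded functions. We conclude that
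\begin{equation}\label{eq:curl}
\bar\Phi\cdot\nabla\big(\psi(s)U\big)=U\,\bar\Phi\cdot\nabla\psi(s)+\psi(s)\int_Y\xi\cdot\Phi\,dy .
\end{equation}
For $i=1,2$, the domain $P_\infty(\ell)$ contains a path from $y_*$ to $y_*+e_i$. Periodizing and mollifying its tangent measure gives an admissible $\Phi$ with $\bar\Phi=e_i$. So \eqref{eq:curl} shows that $\psi(s)U\in L^2((0,T),H^1(\Omega))$. On $\{\psi(s)=1\}$ it reduces to $\int_Y(\xi-\nabla U)\cdot\Phi\,dy=0$.

Let $\ell$, $\psi$ and $\Phi$ range over countable dense families, and note that $P_\infty(s)=\bigcup_{\ell>s}P_\infty(\ell)$. For a.e.\ $(t,x)$ with $s<\ell_c$, we find that $\xi-\nabla U$ is orthogonal to all periodic divergence-free fields supported in $P_\infty(s)$. If $s$ is not critical, this domain is Lipschitz. By de Rham's theorem,
\[
\xi=\nabla U+\nabla_yu_1\quad\text{in }P_\infty(s),\qquad u_1\in H^1(P_\infty(s)/\Z^2).
\]
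By \ref{G1} and \eqref{eq:limitmass}, $\int_{P_\infty(s)\cap Y}\xi\cdot\nabla\phi\,dy=0$ for all smooth periodic $\phi$. These are dense in $H^1(P_\infty(s)/\Z^2)$, so $u_1$ solves the cell problem for $A(s)$. Therefore
\[
\int_Y\xi\,dy=A(s)\nabla U .
\]
This also holds a.e.\ where $s<\ell_c$ is critical, because there $U=0$, $\nabla U=0$, and $\xi=0$ in the open pore. Where $s=\ell_c$ there is no open pore, and both sides vanish. With \eqref{eq:limitmass}, Theorem \ref{thm:main} is proved for the discrete solutions.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $(R_\eps,\chi_\eps,u_\eps)$ be generalized solutions. By the proof of Theorem \ref{thm:existence}, we can pick $h=h_\eps\le\eps^{12}$ from the defining sequence such that
\[
|R^h-R_\eps|\le\eps,\qquad\iint_{\{R_\eps>\eps\}}|u^h-u_\eps|\le1,\qquad\Big|\int_0^T\!\!\int_{\Te}(\chi^h-\chi_\eps)\Big|\le1 .
\]
Apply the discrete result to these steps. Then $\teps R_\eps\to R_0$. Consequently $\teps\chi_\eps\to1$ and $\teps u_\eps\to u_0$ in measure on $F_0$. Moreover, the integral of $\teps\chi_\eps\ge0$ converges to that of $\one_{F_0}$. So $\teps\chi_\eps\to0$ in $L^1$ outside $F_0$. All functions are bounded, and the convergences follow for every $p<\infty$.
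\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived a macroscopic model for precipitation with a pointwise kinetic law, valid through the merging of grains, occlusion and clogging. Where no pore is sealed, it coincides with the formally derived level-set model. After an occlusion, the state of a cell is no longer described by one thickness and one concentration. It also records the concentration at which each pore was sealed, and this determines the residual porosity.

The proof has two main restrictions. Monotone growth is used in \eqref{eq:half} and in Proposition \ref{prop:sealed}, so dissolution is not covered. Two dimensions are used in two essential places. The decay \eqref{eq:omega} controls point values only because the Dirichlet integral is scale invariant, and Proposition \ref{prop:sealed} uses that curves separate the plane.

We have not proved uniqueness for Problem P$_0$, so convergence holds along subsequences, as in \cite{GahnPop}. For fixed $\eps$, we have not proved that generalized solutions are unique, that they are free of mushy regions, or that every classical solution arises from the scheme. Theorem \ref{thm:main} applies to all generalized solutions and does not depend on these questions. Media that clog in one direction before the other are excluded by \ref{A4}.

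\appendix

\section{Some elementary estimates}

Let $\Delta w=f\in L^2$ in $B(z,r')\subset\R^2$, and let $r\le r'$. Then
\begin{align}
\|\nabla w\|_{L^2(B(z,r))}&\le\frac r{r'}\|\nabla w\|_{L^2(B(z,r'))}+Cr'\|f\|_{L^2(B(z,r'))},\label{eq:campanato}\\
|w(z)-(w)_{B(z,r)}|&\le Cr\|f\|_{L^2(B(z,r))}.\label{eq:pointvalue}
\end{align}
For the first, split $w$ into a part in $H^1_0(B(z,r'))$ and a harmonic part. The squared gradient of the latter is subharmonic. For the second, use Green's formula, whose kernel is bounded by $C\log(r/|y-z|)$.

If $D$ is a disc of radius $r$ inside a disc $B$ of radius $b$, then
\begin{equation}\label{eq:chain}
|(w)_D-(w)_B|\le C\log(2b/r)\,\|\nabla w\|_{L^2(B)} .
\end{equation}
Indeed, join $D$ to $B$ by nested discs whose radii at most double, and use the Poincar\'e inequality on each of them.

\begin{lemma}\label{lem:rays}
Almost every $y'\notin S$ is an interior point of a shortest segment from some point to $S$.
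\end{lemma}

\begin{proof}
The function $d$ is locally semiconcave outside $S$. By Alexandrov's theorem, at a.e.\ $y'$ there is a unit vector $e$ with $d(y'+v)\ge d(y')+e\cdot v-C|v|^2$ for small $v$. For $z\in S$ put $e'=(y'-z)/|y'-z|$. Then
\[
d(y'+v)\le|y'+v-z|\le|y'-z|+e'\cdot v+C|v|^2 .
\]
Taking for $v$ a small multiple of $e-e'$ gives $|y'-z|\ge d(y')+c|e-e'|^2$, with $c>0$ independent of $z$. Hence $|y'+\tau e-z|\ge|y'-z|+\tau e\cdot e'\ge d(y')+\tau$ for $0<\tau\le2c$. So $d(y'+\tau e)=d(y')+\tau$, and $y'$ lies on a shortest segment from $y'+\tau e$ to $S$.
\end{proof}

\section{Two-scale convergence and unfolding}

We use the following facts from \cite{Allaire,CDG}. A bounded sequence $J^\eps$ in $L^2((0,T)\times\Omega)$ has a subsequence and a limit $\xi\in L^2((0,T)\times\Omega\times Y)$ such that
\[
\iint J^\eps\,\phi(t,x,x/\eps)\,dx\,dt\to\iiint\xi\,\phi\,dy\,dx\,dt
\]
for all smooth $\phi$ that are periodic in $y$. This is equivalent to the weak convergence of the unfolded functions $J^\eps(t,\eps[x/\eps]+\eps y)$ to $\xi$. Strong two-scale convergence means strong convergence of the unfolded functions. In the variable $x/\eps$, unfolding is the operator $\teps$ of Section \ref{sec:main}.

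\end{document}
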